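\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbf{Q}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\d{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Entire solutions of F-KPP equations in arbitrary environments]{Monotonicity and convergence of entire solutions of F-KPP equations in arbitrary environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study F-KPP equations with bounded drift in any dimension. The environment is independent of time, but has no periodicity, ergodicity or gradient structure. By a martingale argument, we prove that every entire solution emanating from zero, and so every invasion front, is increasing in time, and that every recurrent solution is stationary. For concave reactions, every entire solution converges to steady states as $t\to\pm\infty$, with a sharp bound on its total variation. Every solution of the Cauchy problem is close to the set of steady states outside a set of times of density zero. For branching diffusions, we represent all entire solutions by Laplace transforms of random measures.
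\end{abstract}
\maketitle

\section{Introduction}
The equation
\begin{equation}\label{hom}
\partial_t u=\Delta u+f(u),
\end{equation}
with $f$ concave, positive on $(0,1)$ and zero at $0$ and $1$, goes back to Fisher \cite{Fish} and Kolmogorov et al. \cite{KPP}. Since McKean \cite{Mc}, its travelling waves have also been studied through branching Brownian motion (see Bramson \cite{Br}, Harris \cite{Ha} and Kyprianou \cite{Ky}).

Travelling waves are examples of entire solutions, that is, solutions defined for all $t\in\R$. Hamel and Nadirashvili \cite{HN} constructed an infinite-dimensional family of entire solutions of \eqref{hom}. Recently Guo, Wang and Zhou \cite{GWZ} proved that this family is dense among all of them. They also showed, by a Li--Yau estimate, that every entire solution $0<u<1$ of \eqref{hom} increases in time from $0$ to $1$.

We consider the equation in a general environment,
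\begin{equation}\label{eq}
\partial_t u=\cL u+f(x,u)\ \text{ in }\Omega,\qquad \mu\cdot\nabla u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\cL=\sum_{i,j}a_{ij}(x)\partial_{ij}+q(x)\cdot\nabla$. The following assumptions are in force throughout, for some $\alpha\in(0,1)$.
\begin{itemize}
\item $\Omega$ is $\R^N$ or a connected, uniformly $C^{2,\alpha}$ domain in $\R^N$. The field $\mu$ is bounded in $C^{1,\alpha}$, and its outward normal component has a positive infimum.
\item The matrix $(a_{ij})$ is uniformly elliptic, and $a_{ij}$ and $q$ are bounded in $C^\alpha$.
\item $f:\overline\Omega\times[0,1]\to\R$ is $C^\alpha$ in $x$ uniformly in $y$, and $C^1$ in $y$ with $|\partial_yf(x,y)|\le K$. Moreover $f(x,0)=0\ge f(x,1)$, and
\begin{equation}\label{kpp}
y\mapsto g(x,y):=f(x,y)/y\quad\text{is nonincreasing on }(0,1].
\end{equation}
\end{itemize}
We put $g(x,0)=\partial_yf(x,0)$; its sign is arbitrary. All solutions take values in $[0,1]$. The set of steady states is denoted by $\cS$. It may be uncountable, even when the coefficients are constant.

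Two basic questions about \eqref{eq} have, to our knowledge, remained open. The first is whether invasion fronts are monotone in time. Berestycki and Hamel \cite{BH} introduced these fronts in general environments and proved monotonicity when $f$ is nonincreasing near both limiting states. This excludes F-KPP fronts, which invade an unstable state. Hamel \cite{H08} proved that monostable pulsating fronts in periodic environments are monotone, using their exact exponential decay. Some increasing fronts in non-periodic environments were constructed in \cite{Zl,NR}. Grenier and Hamel \cite{GH} treated a related question for the Cauchy problem without drift, with coefficients that vary slowly at infinity.

The second question is whether solutions can oscillate forever. For $\partial_tu=\Delta u+f(u)$ with general $f$ and $N\le2$, Gallay and Slijep\v cevi\'c \cite{GS} proved that time-periodic solutions are stationary and that every $\omega$-limit set contains a steady state; see also the survey of Pol\'a\v cik \cite{Po}. Their energy method needs $N\le2$ and a gradient structure. Equation \eqref{eq} has no such structure, and it can have homoclinic orbits (Remark \ref{sharp}).

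We answer both questions for \eqref{eq}, in every dimension. Call an entire solution \emph{recurrent} if $u(t-s_n,x)\to u(t,x)$ for all $(t,x)$, along some sequence $s_n\to\infty$. Solutions that are periodic or almost periodic in time are recurrent.

\begin{thrm}\label{T1}
Let $u$ be an entire solution of \eqref{eq} such that
\begin{equation}\label{inf}
\inf_{t\in\R}u(t,x)=\liminf_{t\to-\infty}u(t,x)\quad\text{for all }x\in\overline\Omega.
\end{equation}
Then $u$ is either a steady state or strictly increasing in $t$. In particular:

$\mathrm{(i)}$ if $u\not\equiv0$ and $u(t,\cdot)\to0$ pointwise as $t\to-\infty$, then $u$ is strictly increasing in $t$;

$\mathrm{(ii)}$ every recurrent entire solution is a steady state.
\end{thrm}

Part (i) applies to every invasion of $0$ in the sense of \cite{BH}. Nothing is assumed about the width, shape, speed or decay rate of the front.

For the next theorem we need one of the following conditions.
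\begin{itemize}
\item[(C1)] $f(x,\cdot)$ is concave for every $x$.
\item[(C2)] $g(x,\cdot)\in C^1[0,1]$, and $\theta k(x)\le-\partial_yg(x,y)\le k(x)$ for some constant $\theta\in(0,1]$ and some function $k\ge0$.
\end{itemize}

\begin{thrm}\label{T2}
Assume $\mathrm{(C1)}$ or $\mathrm{(C2)}$, and let $u$ be any entire solution of \eqref{eq}. Then there are $p_-,p_+\in\cS$ such that
\[
u(t,\cdot)\to p_\pm\quad\text{locally uniformly as }t\to\pm\infty.
\]
Under $\mathrm{(C1)}$, there is an entire solution $W\le u$, nonincreasing in $t$, such that $u-W$ is nondecreasing in $t$. Moreover,
\begin{equation}\label{TV}
\int_\R|\partial_tu(t,x)|\,\d t\le p_-(x)+p_+(x),\qquad x\in\overline\Omega.
\end{equation}
\end{thrm}

These theorems have consequences for the Cauchy problem. Let $S_tu_0$ be the solution with Borel initial datum $u_0:\overline\Omega\to[0,1]$. Let $\omega(u_0)$ be its set of limit points as $t\to\infty$, for the metric
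$\dist(\varphi,\psi)=\sum_{j\ge1}2^{-j}\sup_{x\in\overline\Omega,\,|x|\le j}|\varphi(x)-\psi(x)|$ of locally uniform convergence.

\begin{thrm}\label{T3}
We have
\begin{equation}\label{avg}
\lim_{T\to\infty}\ \sup_{u_0}\ \frac1T\int_0^T\dist(S_tu_0,\cS)\,\d t=0.
\end{equation}
In particular, $\omega(u_0)$ always contains a steady state. Under $\mathrm{(C1)}$ or $\mathrm{(C2)}$, $\omega(u_0)$ consists of steady states and of orbits connecting them.
\end{thrm}

Our last result concerns branching diffusions in $\R^N$. Each particle moves with generator $\cL$ and, at rate $\beta(x)$, is replaced by $1+L$ particles. Here $\beta$ is bounded in $C^\alpha$, $\inf\beta>0$, and $L$ is a nonnegative integer-valued random variable with $0<\mathbf EL<\infty$. Let $N_t$ be the set of particles alive at time $t$ and $X_v(t)$ the position of $v\in N_t$. Let $\P_x$ be the law of the process started from one particle at $x$. The corresponding reaction is
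\begin{equation}\label{branch}
f(x,y)=\beta(x)\big(1-y-\mathbf E(1-y)^{1+L}\big).
\end{equation}

\begin{thrm}\label{T4}
Let $\Omega=\R^N$ and let $f$ be given by \eqref{branch}. There is $\Gamma<\infty$ with the following property. For every entire solution $u$ and every $x$, there is a random measure $\Lambda$ on $[-\Gamma,\Gamma]$, either finite or equal to $\infty\cdot\delta_0$, such that for each $t\in\R$,
\[
-\sum_{v\in N_n}\log\big(1-u(t-n,X_v(n))\big)\longrightarrow\int e^{\gamma t}\Lambda(\d\gamma)\quad\P_x\text{-a.s.}
\]
as $n\to\infty$, and
\begin{equation}\label{rep}
u(t,x)=1-\E_x\exp\Big\{-\int e^{\gamma t}\Lambda(\d\gamma)\Big\}.
\end{equation}
\end{thrm}

For travelling waves \cite{Ky} and one-dimensional pulsating waves \cite{RSY}, formula \eqref{rep} is known, with $\Lambda$ a single atom whose mass is a martingale limit.

\begin{remark}\label{sharp}
Three examples on $\Omega=\R$ show the limits of these results.

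(a) Take $\partial_tu=u_{xx}+3u_x+u(1-u)$, and let $\Phi_\nu$ be the decreasing F-KPP wave profile of speed $\nu\ge2$. Then $v_1=\Phi_2(x+t+h)$ and $v_2=\Phi_4(x-t+h)$ are solutions. There is an entire solution $u$ between the subsolution $\max(v_1,v_2)$ and the supersolution $\min(1,v_1+v_2)$. It has $p_-=p_+=1$, while $u(0,0)\to0$ as $h\to\infty$. Thus homoclinic orbits occur, and \eqref{TV} is sharp.

(b) Condition \eqref{kpp} cannot be dropped. Let $f(y)=y(1-y)(y-\frac12)$, and let $0<w<1$ be a nonconstant periodic solution of $w''+f(w)=0$. Then $w(x+t)$ is a time-periodic solution for $\cL=\partial_{xx}+\partial_x$.

(c) Neither can the bound on the drift. If $G$ is a standard normal variable, then
$\frac12+\frac12\mathbf E\sin\big(2\pi(t+\log|x+G|)\big)$
is a time-periodic solution of $\partial_tu=u_{xx}+xu_x$. It is not stationary, because $\mathbf E|G|^{2\pi i}\ne0$.
\end{remark}

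The proofs follow ratios of solutions along the path of a single particle. This technique is due to Harris \cite{Ha}. Ren, Song and Yang \cite{RSY} used it in a periodic environment and compared the limits obtained for different time shifts. In those papers the particle is defined by an eigenfunction of the linearized equation. Here it is defined by the unknown solution $u$, and we follow the ratios of the time shifts of $u$ to $u$ itself.

We also use the principle that a uniform Harnack inequality makes time shifts act by multiplication. For linear equations it is due to Kor\'anyi and Taylor \cite{KT}; see also \cite{LZ}. A version for the homogeneous equation \eqref{hom} is central in \cite{GWZ}. Our main point is a one-sided form of this principle that holds along the particle in every environment (Lemma \ref{sign} and Proposition \ref{key}).

\section{Preliminaries}

\subsection{Feynman--Kac operators}
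Let $\{X_t,\Pi_x\}$ be the diffusion with generator $\cL$, reflected along $-\mu$ at $\partial\Omega$ (see \cite{SV}), and let $P_t(x,\d y)$ be its transition kernel. We write $w(t)$ for $w(t,\cdot)$ and often omit the variable $x$ in $f$ and $g$. We use two standard facts.

First, $w(t)=S_{t-r}w(r)$ is the unique $[0,1]$-valued solution of
\begin{equation}\label{mild}
w(t)=P_{t-r}w(r)+\int_r^tP_{t-\sigma}f(w(\sigma))\,\d\sigma,\qquad t\ge r.
\end{equation}
It is classical for $t>r$, and classical solutions satisfy \eqref{mild}. On $\{t\ge r+1\}$, the functions $w,\partial_tw,\nabla w,\nabla^2w$ are bounded in a H\"older norm, uniformly in the datum (see \cite{Li96}).

Second, the parabolic Harnack inequality holds up to the boundary (\cite{KS} in the interior, \cite{Li01} for oblique boundary conditions). Applied to $P_t\varphi$ with $\varphi\ge0$, it gives the following. For $s>0$ and $D\ge0$,
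\begin{equation}\label{harnack}
P_1(y,\cdot)\le C\,P_{1+s}(x,\cdot)
\end{equation}
whenever the geodesic distance from $x$ to $y$ in $\overline\Omega$ is at most $D$. The constant $C=C(s,D)$ is independent of $x,y$ and locally bounded in $s>0$.

For a bounded Borel function $c(t,x)$ and $r\le t$, put
\[
P^c_{r,t}\varphi(x)=\Pi_x\Big[\varphi(X_{t-r})\exp\Big\{\int_0^{t-r}c(t-\sigma,X_\sigma)\,\d\sigma\Big\}\Big].
\]
These are positive kernels. They increase with $c$ and satisfy $P^c_{r,t}=P^c_{\sigma,t}P^c_{r,\sigma}$ for $r\le\sigma\le t$.

Let $[f](y,z)=\int_0^1\partial_yf(y+\sigma(z-y))\,\d\sigma$ be the difference quotient of $f$. By \eqref{mild} and the Feynman--Kac formula, any two solutions $w_1,w_2$ satisfy
\begin{equation}\label{diff}
(w_1-w_2)(t)=P^{[f](w_1,w_2)}_{r,t}(w_1-w_2)(r).
\end{equation}
In particular, $S_t$ preserves order. For $y\ne z$ we have
\begin{equation}\label{quot}
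[f](y,z)=g(y)+z\,\frac{g(y)-g(z)}{y-z}.
\end{equation}
Hence \eqref{kpp}, symmetry and continuity give
\begin{equation}\label{sub}
[f](y,z)\le\min\{g(y),g(z)\},\qquad y,z\in[0,1].
\end{equation}

\subsection{Change of measure by an entire solution}
Fix an entire solution $u\not\equiv0$. By the strong maximum principle and Hopf's lemma, $u>0$ on $\R\times\overline\Omega$. From now on,
\[
c(t,x)=g(x,u(t,x)),\qquad \tau_s\varphi(t,x)=\varphi(t-s,x).
\]
Note that $|c|\le K$. We call a Borel function $\varphi$ on $\R\times\overline\Omega$ \emph{subharmonic} if $0\le\varphi\le Cu$ for some constant $C$ and
\[
\varphi(t)\le P^c_{r,t}\varphi(r)\quad\text{for all }r<t.
\]
We call it \emph{harmonic} if, in addition, equality holds here. By \eqref{diff} with $w_2=0$, $u$ is harmonic.

If $h$ is harmonic and $x,y,s$ are as in \eqref{harnack}, then
\begin{equation}\label{shift}
\begin{split}
h(t-s,y)&\le e^KP_1h(t-s-1)(y)\\
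&\le Ce^KP_{1+s}h(t-s-1)(x)\le Ce^{K(2+s)}h(t,x).
\end{split}
\end{equation}
In particular, $\tau_sh\le C_sh$ for every $s\ge0$.

If $\varphi$ is subharmonic, then $P^c_{r,t}\varphi(r)$ increases as $r\downarrow-\infty$ and is bounded by $Cu(t)$. By monotone convergence,
\[
\varphi^*(t):=\lim_{r\to-\infty}P^c_{r,t}\varphi(r)
\]
is harmonic, and $\varphi\le\varphi^*$.

For $(t,x)\in\R\times\overline\Omega$, let $\{Y_n,\Q_{t,x}\}$ be the Markov chain with $Y_0=x$ and
\[
\Q_{t,x}(Y_{n+1}\in\d z\mid Y_n=y)=\frac{u(t-n-1,z)}{u(t-n,y)}\,P^c_{t-n-1,\,t-n}(y,\d z).
\]
This is a probability kernel because $u$ is harmonic. We also write $\Q_{t,x}$ for the expectation. For any function $\varphi$, put
\[
\varphi[n]=\frac{\varphi(t-n,Y_n)}{u(t-n,Y_n)},\qquad\varphi[\infty]=\lim_{n\to\infty}\varphi[n]\quad\text{when the limit exists}.
\]
For $\varphi\ge0$ we then have
\begin{equation}\label{Q}
u(t,x)\,\Q_{t,x}\varphi[n]=P^c_{t-n,t}\varphi(t-n)(x).
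\end{equation}

\begin{lemma}\label{basic}
Let $\varphi$ be subharmonic. The following hold for every $(t,x)$, almost surely under $\Q_{t,x}$.

$\mathrm{(i)}$ $\varphi[\infty]$ exists, and $\varphi(t,x)\le u(t,x)\,\Q_{t,x}\varphi[\infty]$.

$\mathrm{(ii)}$ $\varphi^*[\infty]=\varphi[\infty]$.

$\mathrm{(iii)}$ On $\{\varphi[\infty]=0\}$, we have $(\tau_s(\varphi^*))[\infty]=(\tau_s\varphi)[\infty]=0$ for all $s\ge0$.

$\mathrm{(iv)}$ If $\varphi_j\le u$, $j\ge1$, are subharmonic, then so is $\sup_j\varphi_j$, and $(\sup_j\varphi_j)[\infty]=\sup_j\varphi_j[\infty]$.
\end{lemma}

\begin{proof}
The sequence $\varphi[n]$ is a bounded submartingale, which gives (i). By \eqref{Q}, both $\varphi^*[\infty]$ and $\varphi[\infty]$ have mean $\varphi^*(t,x)/u(t,x)$. Since $\varphi^*\ge\varphi$, (ii) follows. Part (iii) follows from (ii), because $\tau_s\varphi\le\tau_s(\varphi^*)\le C_s\varphi^*$.

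For (iv), let $\psi_k=\max_{j\le k}\varphi_j$ and $\psi=\sup_j\varphi_j$. These are subharmonic because the kernels are positive. Exchanging two increasing limits, we get
\[
\Q_{t,x}\psi[\infty]=\sup_n\sup_k\Q_{t,x}\psi_k[n]=\sup_k\Q_{t,x}\psi_k[\infty]=\Q_{t,x}\sup_j\varphi_j[\infty].
\]
As $\psi[\infty]\ge\sup_j\varphi_j[\infty]$, the two are equal almost surely.
\end{proof}

\subsection{Limits of time shifts}
Let $s\ge0$. Since the environment does not depend on time, $\tau_su$ is a solution. Also $\tau_su\le C_su$. So \eqref{diff} and \eqref{sub} show that $(\tau_su-u)^+$ and $(u-\tau_su)^+$ are subharmonic. Therefore
\[
R_s:=(\tau_su)[\infty]
\]
exists almost surely under each $\Q_{t,x}$.

\begin{lemma}\label{sign}
Almost surely, either $R_s\ge1$ for all rational $s>0$, or $R_s\le1$ for all rational $s>0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{basic}(iii), with shift $r$, to $(u-\tau_su)^+$ and to $(\tau_su-u)^+$. Almost surely, for all rational $r\ge0$ and $s>0$,
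\[
R_s\ge1\ \Longrightarrow\ R_{r+s}\ge R_r,\qquad\quad R_s\le1\ \Longrightarrow\ R_{r+s}\le R_r.
\]
Suppose $R_s>1>R_{s'}$ for some positive rationals $s,s'$, and let $\sigma$ be a common positive integer multiple of $s$ and $s'$. Iterating the two implications gives $R_\sigma\ge R_s>R_{s'}\ge R_\sigma$, which is impossible.
\end{proof}

Define
\[
V(t,x)=\inf_{r\le t}u(r,x).
\]
By continuity, $u-V$ is the supremum of $(u-\tau_su)^+$ over rational $s>0$. By Lemma \ref{basic}(iv), $u-V$ is subharmonic and
\begin{equation}\label{uV}
(u-V)[\infty]=\sup_{s\in\mathbb Q,\,s>0}(1-R_s)^+.
\end{equation}

\begin{prop}\label{key}
Let $s>0$ be rational. If $\psi$ is subharmonic and
\[
\psi\le(\tau_su-u)^+,\qquad\psi\le\tau_s\big((u-V)^*\big),
\]
then $\psi\equiv0$.
\end{prop}

\begin{proof}
Fix $(t,x)$. In the first case of Lemma \ref{sign}, \eqref{uV} gives $(u-V)[\infty]=0$. Then $\psi[\infty]=0$ by Lemma \ref{basic}(iii) and the second bound on $\psi$. In the second case, $\psi[\infty]\le(R_s-1)^+=0$. So $\psi[\infty]=0$ almost surely, and $\psi(t,x)=0$ by Lemma \ref{basic}(i).
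\end{proof}

\section{Proof of Theorem \ref{T1}}
\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $u\not\equiv0$. By \eqref{inf}, $V$ does not depend on $t$. Hence $\tau_sV=V\le u$, and for rational $s>0$,
\[
(\tau_su-u)^+\le\tau_s(u-V)\le\tau_s\big((u-V)^*\big).
\]
Proposition \ref{key}, with $\psi=(\tau_su-u)^+$, gives $\tau_su\le u$. By continuity, $u$ is nondecreasing in $t$.

Suppose $u-\tau_su$ vanishes at a point $(t_0,x_0)$ for some $s>0$. This function is a nonnegative solution of a linear parabolic equation with bounded coefficients. By the strong maximum principle and Hopf's lemma, it vanishes for $t\le t_0$. By \eqref{diff}, it then vanishes for all $t$. So $u$ is periodic and monotone in $t$, hence stationary.

In case (i), both sides of \eqref{inf} are zero, and $u$ is not stationary. In case (ii), $u(t,x)\ge\liminf_{r\to-\infty}u(r,x)$ for all $t$, so \eqref{inf} holds. A recurrent solution cannot be strictly increasing.
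\end{proof}

\section{Proof of Theorem \ref{T2}}
\begin{proof}[Proof of Theorem \ref{T2}]
Assume $u\not\equiv0$, and put $\theta=1$ under (C1). The proof has three steps. We construct $W$, show that it controls every decrease of $u$, and then deduce the theorem.

\textbf{Step 1} We construct an entire solution $W$, nonincreasing in $t$, with
\begin{equation}\label{W}
0\le u-W\le(u-V)^*.
\end{equation}
For $t\ge r$, let $W_r(t)=S_{t-r}V(r)$. For every $s\ge0$ we have $V(r)\le u(r-s)$, so $W_r(t)\le u(t-s)$. Thus $W_r(t)\le V(t)$.

If $r'<r$, this gives $W_{r'}(r)\le V(r)=W_r(r)$, and so $W_{r'}\le W_r$ for $t\ge r$. Hence $W_r$ decreases to a limit $W\le u$ as $r\to-\infty$. By dominated convergence in \eqref{mild}, $W$ is an entire solution.

For $s\ge0$ we have $V(r-s)\ge V(r)$, so $W_{r-s}(t-s)\ge W_r(t)$. Hence $W$ is nonincreasing in $t$. Finally, by \eqref{diff} and \eqref{sub},
\[
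(u-W_r)(t)\le P^c_{r,t}(u-V)(r)\le(u-V)^*(t),
\]
and \eqref{W} follows.

\textbf{Step 2} Fix a rational $s>0$, and put
\[
z=\tau_su-u,\qquad D=\tau_sW-W,\qquad B=D^\theta(\tau_su)^{1-\theta}.
\]
Since $0\le D\le\tau_su$, we have $B\ge D\ge0$. We prove that $z\le B$.

Let $c_1=[f](\tau_su,u)$ and $c_2=[f](\tau_sW,W)$. By \eqref{diff},
\[
z(t)=P^{c_1}_{r,t}z(r),\qquad D(t)=P^{c_2}_{r,t}D(r),\qquad\tau_su(t)=P^{\tau_sc}_{r,t}\,\tau_su(r).
\]
We claim that
\begin{equation}\label{pot}
c_1\le\theta c_2+(1-\theta)\tau_sc.
\end{equation}
Under (C1), $[f]$ is nonincreasing in each argument, so $c_1\le c_2$ because $W\le u$. Under (C2), we get from \eqref{quot} and $W\le u$ that
\[
c_1\le\tau_sc-\theta ku,\qquad c_2\ge g(\tau_sW)-kW\ge\tau_sc-ku.
\]
This proves \eqref{pot} in both cases.

By \eqref{pot} and H\"older's inequality under $\Pi_x$,
\[
P^{c_1}_{r,t}B(r)\le\big(P^{c_2}_{r,t}D(r)\big)^\theta\big(P^{\tau_sc}_{r,t}\tau_su(r)\big)^{1-\theta}=B(t).
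\]
Since $c_1\le c$ by \eqref{sub}, it follows that
\[
(z-B)(t)\le P^{c_1}_{r,t}(z-B)(r)\le P^c_{r,t}(z-B)^+(r).
\]
Let $\psi=(z-B)^+$. Then $\psi\le z^+\le C_su$, so $\psi$ is subharmonic. Also, by \eqref{W},
\[
z-B\le z-D=\tau_s(u-W)-(u-W)\le\tau_s\big((u-V)^*\big).
\]
Proposition \ref{key} gives $\psi\equiv0$, that is, $z\le B$.

\textbf{Step 3} By Step 2, continuity and $u\le1$,
\begin{equation}\label{drop}
u(r,x)-u(t,x)\le\big(W(r,x)-W(t,x)\big)^\theta\quad\text{for all }r<t.
\end{equation}
The function $W(\cdot,x)$ is bounded and monotone, so it has limits at $\pm\infty$. In \eqref{drop}, let $t\to+\infty$ along a sequence realizing the lower limit of $u(\cdot,x)$. Then let $r\to+\infty$ along a sequence realizing the upper limit. This shows that $p_+(x)=\lim_{t\to+\infty}u(t,x)$ exists. Letting first $r\to-\infty$ and then $t\to-\infty$ gives $p_-(x)$ in the same way. By the parabolic estimates, the convergence is locally uniform and $p_\pm\in\cS$.

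Under (C1), \eqref{drop} says that $u-W$ is nondecreasing. Since $0\le W\le u$,
\[
\int_\R|\partial_tu(t,x)|\,\d t\le W(-\infty,x)+(u-W)(+\infty,x)\le p_-(x)+p_+(x).\qedhere
\]
\end{proof}

\begin{remark}
The proofs of Theorems \ref{T1} and \ref{T2} use \eqref{harnack} only with $y=x$, and need no other uniform information about the diffusion. By \cite{LY}, they therefore apply to the Laplacian on any connected complete manifold with Ricci curvature bounded below, such as hyperbolic space.
\end{remark}

\section{Proof of Theorem \ref{T3}}
\begin{proof}[Proof of Theorem \ref{T3}]
Extend each solution of the Cauchy problem to $t\in\R$ by $w(t)=S_{\max(t,1)}u_0$. Let $\cK$ be the closure of the set of all time shifts of all such functions, for locally uniform convergence on $\R\times\overline\Omega$. By the parabolic estimates, $\cK$ is a compact metrizable space on which $(\tau_s)_{s\in\R}$ is a continuous flow.

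Let $T_k\to\infty$, and let $w_k$ be any sequence of extended solutions. Put
\[
\pi_k=\frac1{T_k}\int_0^{T_k}\delta_{\tau_{-t}w_k}\,\d t.
\]
Along a subsequence, $\pi_k$ converges weakly to a probability measure $\pi$ on $\cK$, which is invariant under the flow.

Let $\cK_m$ be the set of elements of $\cK$ that solve \eqref{eq} for $t>-m$. It is closed, and $\pi_k(\cK_m)\ge1-(m+1)/T_k$. Hence $\pi(\cK_m)=1$ for all $m$, so $\pi$ is carried by entire solutions. By Poincar\'e's recurrence theorem for $\tau_1$, $\pi$-almost every $w$ is recurrent. By Theorem \ref{T1}(ii), it is a steady state.

The function $w\mapsto\dist(w(0),\cS)$ is continuous on $\cK$, so along the subsequence
\[
\frac1{T_k}\int_0^{T_k}\dist(w_k(t),\cS)\,\d t=\int\dist(w(0),\cS)\,\pi_k(\d w)\longrightarrow0.
\]
The modification of the solutions on $[0,1]$ changes this average by at most $1/T_k$. Since $T_k$ and $w_k$ were arbitrary, \eqref{avg} follows. As $\cS$ is compact, $\omega(u_0)$ meets $\cS$.

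Finally, let $\varphi=\lim_nS_{t_n}u_0$ with $t_n\to\infty$. Along a subsequence, $S_{t_n+t}u_0$ converges to an entire solution $w$. It satisfies $w(0)=\varphi$ and $w(t)\in\omega(u_0)$ for all $t$. Under (C1) or (C2), Theorem \ref{T2} shows that $w$ tends to steady states as $t\to\pm\infty$. These belong to the closed set $\omega(u_0)$.
\end{proof}

\section{Proof of Theorem \ref{T4}}
In this section $\Omega=\R^N$. The case $u\equiv0$ is trivial, so we assume $u>0$.

\subsection{Exponential behaviour along the particle}

\begin{lemma}\label{two}
For every $s\in\R$ there is a constant $C_s$, independent of $u$, such that $\tau_su\le C_su$.
\end{lemma}

\begin{proof}
By \eqref{shift} and iteration, it is enough to find $\rho\in(0,1)$, independent of $u$, with $\tau_{1/2}u\ge\rho u$.

Let $\xi=u(t-1,Y_1)/u(t,x)$. By the definition of the chain, $\Q_{t,x}\xi^{-1}\le e^K$. By \eqref{shift}, $u(t-1,y)\le C(D)u(t-\frac12,x)$ for $|y-x|\le D$. Hence
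\[
\Q_{t,x}(\xi\le16)\le e^K\Big(16\,\Pi_x(|X_1-x|>D)+C(D)\frac{\tau_{1/2}u(t,x)}{u(t,x)}\Big).
\]
The probability on the right tends to $0$ as $D\to\infty$, uniformly in $x$. Choose $D$, and then $\rho$, so that the right side is at most $e^{-K}/16$ whenever $\tau_{1/2}u(t,x)<\rho u(t,x)$. At such points, the Cauchy--Schwarz inequality gives
\[
\Q_{t,x}\xi^{-1/2}\le\tfrac14+\big(e^K\Q_{t,x}(\xi\le16)\big)^{1/2}\le\tfrac12.
\]

Now let $(t,x)$ be arbitrary, and let $E_n$ be the event that $(\tau_{1/2}u)[j]<\rho$ for all $0\le j<n$. By $u\le1$ and the Markov property,
\[
\Q_{t,x}(E_n)\le\Q_{t,x}\big(u(t-n,Y_n)^{-1/2};E_n\big)\le2^{-n}u(t,x)^{-1/2}\longrightarrow0.
\]
Using the Markov property again, we see that almost surely $(\tau_{1/2}u)[n]\ge\rho$ for infinitely many $n$. Thus $R_{1/2}\ge\rho$. Lemma \ref{basic}(i) now gives $(u-\tau_{1/2}u)^+\le(1-\rho)u$.
\end{proof}

It follows that $(\tau_su-u)^\pm$ are subharmonic for every real $s$, and that $R_s$ exists and is positive. Moreover,
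\[
\kappa:=\log(u/\tau_1u)
\]
takes values in an interval $[-\Gamma,\Gamma]$ that does not depend on $u$.

Let $h$ be harmonic or a time shift of $u$. It solves a linear equation $\partial_th=\cL h+\tilde ch$ with $|\tilde c|\le K$. By \eqref{shift} and Lemma \ref{two}, $h\le Cu(t,x)$ on $[t-2,t+2]\times B(x,2)$. The interior H\"older estimate \cite{KS} therefore gives, for some $\eta>0$,
\begin{equation}\label{holder}
|h(t',y)-h(t,x)|\le C\big(|t'-t|+|y-x|\big)^\eta u(t,x)
\end{equation}
whenever $|t'-t|+|y-x|\le1$. The constant $C$ does not depend on $(t,x)$.

\begin{lemma}\label{mult}
Almost surely, $R_s=R_1^{\,s}$ for all rational $s$.
\end{lemma}

\begin{proof}
Fix rationals $r>0$ and $s$. Let $\varphi$ be either of $(\tau_su-u)^\pm$. We show that
\begin{equation}\label{transfer}
(\tau_r\varphi)[\infty]=\varphi[\infty]\,R_r.
\end{equation}
For rational $\ell\ge0$, the functions $(\varphi^*-\ell u)^\pm$ are subharmonic. By Lemma \ref{basic}(ii) and (iii), the upper limit of $(\tau_r(\varphi^*))[n]$ is at most $\ell R_r$ on $\{\varphi[\infty]\le\ell\}$. Its lower limit is at least $\ell R_r$ on $\{\varphi[\infty]\ge\ell\}$. Hence $(\tau_r(\varphi^*))[\infty]=\varphi[\infty]R_r$.

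It remains to treat $\chi=\varphi^*-\varphi\ge0$. It satisfies $\chi[\infty]=0$ and $\chi(t)\ge P^c_{t-r,t}\chi(t-r)$. For $\delta\in(0,1)$, uniform ellipticity gives $\inf_xP_r(x,B(x,\delta))>0$. So $\inf_{B(x,\delta)}\chi(t-r,\cdot)\le C(\delta)\chi(t,x)$. Applying \eqref{holder} to $\varphi^*$, $u$ and $\tau_su$, we obtain
\[
\chi(t-r,x)\le C(\delta)\chi(t,x)+C\delta^\eta u(t,x),
\]
with $C$ independent of $\delta$. Thus $\limsup_n(\tau_r\chi)[n]\le C\delta^\eta$. Letting $\delta\to0$ proves \eqref{transfer}.

Since $\tau_{r+s}u=\tau_ru+\tau_r(\tau_su-u)^+-\tau_r(\tau_su-u)^-$, we get $R_{r+s}=R_rR_s$ from \eqref{transfer}. As $R_0=1$ and $R_s>0$, the lemma follows.
\end{proof}

\subsection{Product martingales}
McKean's formula \cite{Mc} states that
\begin{equation}\label{mckean}
1-S_nu_0(x)=\E_x\prod_{v\in N_n}\big(1-u_0(X_v(n))\big).
\end{equation}
By the branching property, as in \cite{Ne},
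\[
M_n(t)=\prod_{v\in N_n}\big(1-u(t-n,X_v(n))\big)
\]
is a bounded martingale for each $t$. Write its limit as $e^{-Z(t)}$, with $Z(t)\in[0,\infty]$. Then
\begin{equation}\label{Z}
u(t,x)=1-\E_xe^{-Z(t)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
\textbf{Step 1} Put $b=\partial_yf(\cdot,u)$, so that $b\le c$. We show that for every Borel function $\psi$ on $\R\times\R^N$ with values in $[0,1]$,
\begin{equation}\label{many}
\begin{split}
\E_x\Big[M_n(0)\sum_{v\in N_n}(u\psi)(-n,X_v(n))\Big]&\le P^b_{-n,0}(u\psi)(-n)(x)\\
&\le u(0,x)\,\Q_{0,x}\psi(-n,Y_n).
\end{split}
\end{equation}
For $\epsilon\in(0,1)$, let $w_\epsilon$ be the solution equal to $u(1-\epsilon\psi)$ at time $-n$. Expanding the product in \eqref{mckean}, we see that $(u-w_\epsilon)(0,x)$ is at least $\epsilon$ times the left side of \eqref{many}. By \eqref{diff}, it equals $\epsilon P^{[f](u,w_\epsilon)}_{-n,0}(u\psi)(-n)(x)$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives the first inequality. The second follows from $b\le c$ and \eqref{Q}.

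\textbf{Step 2} Let $A=\{Z(0)<\infty\}$. We show that, for every $t$,
\begin{equation}\label{sum}
\sum_{v\in N_n}u(t-n,X_v(n))\longrightarrow Z(t)<\infty\quad\text{in probability on }A.
\end{equation}
Fix $\epsilon\in(0,1)$. By \eqref{branch}, $f/\beta$ is strictly concave, so $c-b$ has a positive infimum on $\{u\ge\epsilon/2\}$. The function $u$ is uniformly continuous, and $X_\sigma-x\to0$ in probability as $\sigma\to0$, uniformly in $x$. Hence there is $\delta>0$ such that, for all $t$,
\[
u(t)-P^b_{t-1,t}u(t-1)=\int_{t-1}^tP^b_{r,t}\big((c-b)u\big)(r)\,\d r\ge\delta\,\mathbf 1_{\{u(t)\ge\epsilon\}}.
\]
The numbers $m_n=P^b_{-n,0}u(-n)(x)\ge0$ therefore satisfy
\[
m_n-m_{n+1}\ge\delta\,P^b_{-n,0}\mathbf 1_{\{u(-n)\ge\epsilon\}}(x).
\]
So the right side is summable, and tends to $0$.

Apply the first inequality of \eqref{many} with $\psi=\mathbf 1_{\{u\ge\epsilon\}}$. Since $M_n(0)$ has a positive limit on $A$, and $\epsilon$ is arbitrary, $\max_vu(-n,X_v(n))\to0$ in probability on $A$. By Lemma \ref{two}, the same holds for $\max_vu(t-n,X_v(n))$.

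As $-\log(1-y)\sim y$ for small $y$, the sum in \eqref{sum} converges to $Z(t)$ in probability on $A$. Lemma \ref{two} then gives $Z(t)\le C_{-t}Z(0)$ on $A$, which proves \eqref{sum}. The roles of the times $0$ and $t$ can be exchanged. Hence $Z(t)=\infty$ almost surely on $A^c$, and there we set $\Lambda=\infty\cdot\delta_0$.

\textbf{Step 3} Define random measures on $[-\Gamma,\Gamma]$ by
\[
\Lambda_n=\sum_{v\in N_n}u(-n,X_v(n))\,\delta_{\kappa(-n,X_v(n))}.
\]
Let $t$ be rational. The function $\psi=|\tau_{-t}u/u-e^{t\kappa}|$ is bounded, by Lemma \ref{two}. By Lemma \ref{mult},
\[
\psi(-n,Y_n)\longrightarrow|R_{-t}-R_1^{-t}|=0\quad\Q_{0,x}\text{-a.s.}
\]
Applying \eqref{many} to a multiple of $\psi$, and using \eqref{sum}, we get
\[
\int e^{\gamma t}\Lambda_n(\d\gamma)\longrightarrow Z(t)\quad\text{in probability on }A.
\]
Along a subsequence, this holds almost surely on $A$ for all rational $t$. The functions $\gamma\mapsto e^{\gamma t}$, $t\in\mathbb Q$, include the constant $1$ and span a dense subspace of $C[-\Gamma,\Gamma]$. So along this subsequence $\Lambda_n$ converges weakly on $A$ to a finite random measure $\Lambda$, and $Z(t)=\int e^{\gamma t}\Lambda(\d\gamma)$ for rational $t$.

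For real $t$ and rational $t'$ with $|t-t'|\le1$, \eqref{holder} and \eqref{sum} give $|Z(t')-Z(t)|\le C|t'-t|^\eta Z(t)$ almost surely on $A$. Letting $t'\to t$ extends the identity to each real $t$. Formula \eqref{rep} now follows from \eqref{Z}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} H. Berestycki and F. Hamel. Generalized transition waves and their properties. \emph{Comm. Pure Appl. Math.} {\bf65} (2012) 592--648.

\bibitem{Br} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} {\bf44} (1983).

\bibitem{Fish} R. A. Fisher. The wave of advance of advantageous genes. \emph{Ann. Eugenics} {\bf7} (1937) 355--369.

\bibitem{GS} Th. Gallay and S. Slijep\v cevi\'c. Energy flow in formally gradient partial differential equations on unbounded domains. \emph{J. Dynam. Differential Equations} {\bf13} (2001) 757--789.

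\bibitem{GH} E. Grenier and F. Hamel. Large time monotonicity of solutions of reaction-diffusion equations in $\R^N$. arXiv:1606.00176.

\bibitem{GWZ} H. Guo, K. Wang and M. Zhou. The Hamel--Nadirashvili conjecture for the Fisher--KPP equation. arXiv:2610.27896.

\bibitem{H08} F. Hamel. Qualitative properties of monostable pulsating fronts: exponential decay and monotonicity. \emph{J. Math. Pures Appl.} {\bf89} (2008) 355--399.

\bibitem{HN} F. Hamel and N. Nadirashvili. Travelling fronts and entire solutions of the Fisher--KPP equation in $\R^N$. \emph{Arch. Ration. Mech. Anal.} {\bf157} (2001) 91--163.

\bibitem{Ha} S. C. Harris. Travelling-waves for the FKPP equation via probabilistic arguments. \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf129} (1999) 503--517.

\bibitem{KPP} A. Kolmogorov, I. Petrovskii and N. Piskounov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Moscow Univ. Math. Bull.} {\bf1} (1937) 1--25.

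\bibitem{KT} A. Kor\'anyi and J. C. Taylor. Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces. \emph{Proc. Amer. Math. Soc.} {\bf94} (1985) 273--278.

\bibitem{KS} N. V. Krylov and M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR-Izv.} {\bf16} (1981) 151--164.

\bibitem{Ky} A. E. Kyprianou. Travelling wave solutions to the K-P-P equation: alternatives to Simon Harris' probabilistic analysis. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf40} (2004) 53--72.

\bibitem{LY} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} {\bf156} (1986) 153--201.

\bibitem{Li96} G. M. Lieberman. \emph{Second order parabolic differential equations.} World Scientific, 1996.

\bibitem{Li01} G. M. Lieberman. Pointwise estimates for oblique derivative problems in nonsmooth domains. \emph{J. Differential Equations} {\bf173} (2001) 178--211.

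\bibitem{LZ} F. Lin and Q. S. Zhang. On ancient solutions of the heat equation. \emph{Comm. Pure Appl. Math.} {\bf72} (2019) 2006--2028.

\bibitem{Mc} H. P. McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} {\bf28} (1975) 323--331.

\bibitem{NR} G. Nadin and L. Rossi. Generalized transition fronts for one-dimensional almost periodic Fisher--KPP equations. \emph{Arch. Ration. Mech. Anal.} {\bf223} (2017) 1239--1267.

\bibitem{Ne} J. Neveu. Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes, 1987}, Birkh\"auser, 1988, 223--242.

\bibitem{Po} P. Pol\'a\v cik. Convergence and quasiconvergence properties of solutions of parabolic equations on the real line: an overview. In \emph{Patterns of Dynamics}, Springer, 2017, 172--183.

\bibitem{RSY} Y.-X. Ren, R. Song and F. Yang. Branching Brownian motion in a periodic environment and uniqueness of pulsating travelling waves. arXiv:2202.11255.

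\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. Diffusion processes with boundary conditions. \emph{Comm. Pure Appl. Math.} {\bf24} (1971) 147--225.

\bibitem{Zl} A. Zlato\v s. Transition fronts in inhomogeneous Fisher--KPP reaction-diffusion equations. \emph{J. Math. Pures Appl.} {\bf98} (2012) 89--102.

\end{thebibliography}
\end{document}
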